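\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Decomposing a Tournament into Partial Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

This study asks how many partial orders are needed to account for all the
pairwise comparisons of a tournament. Tournaments for which $k$ orders
suffice are central to the Erd\H{o}s--Sands--Sauer--Woodrow problem, and for
$k=3$ they include every majority relation of three voters. We determine the
complexity of recognizing them for every fixed $k$. The problem is easy for
$k\leq 2$, and we show that it is NP-complete for every $k\geq 3$, whether or
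not the orders may overlap. Further, for every fixed $k\geq 7$, it is NP-hard
to distinguish tournaments that split into $k$ partial orders from those that
need at least $\binom{k-1}{\lfloor (k-1)/2\rfloor }-k$ of them. Hence the
least number of orders cannot be approximated within any constant factor
unless $\mathrm{P}=\mathrm{NP}$.

\newpage

\section{Introduction}

In this study, we examine complete systems of pairwise comparisons that are
assembled from several criteria. Each criterion is transitive, but it may be
silent on many pairs. For example, one criterion may rank some applicants by
their grades, a second by their place of residence, and a third by their
waiting time. Suppose that every pair is decided by some criterion and that
no two criteria contradict each other on any pair. Then, the outcome is a
tournament, and it may well contain cycles. We ask the converse question:
given a tournament and a number $k$, can the tournament be obtained from $k$
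such criteria?

The class of tournaments with a positive answer has been studied mainly for
its domination properties (P\'{a}lv\"{o}lgyi and Gy\'{a}rf\'{a}s (2014),
Bousquet et al. (2019)). For $k\leq 2$, it consists of the linear orders. For
$k=3$, it contains the majority relations of three voters and, as we see
below, far more. To our knowledge, the complexity of recognizing the class
has not been determined for any $k\geq 3$.

We settle this question. First, we show that the recognition problem is
NP-complete for every fixed $k\geq 3$. One reduction covers both natural
versions of the problem, in which the orders are required to be disjoint or
are allowed to overlap. Second, we show that the problem remains hard when an
exponentially larger number of orders is tolerated. Thus, no polynomial-time
algorithm approximates the least number of orders within a constant factor
unless $\mathrm{P}=\mathrm{NP}$.

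The difficulty in the first result is that a tournament has no missing pairs.
A reduction must orient every pair of vertices taken from different gadgets,
and all of these arcs must fit into the $k$ orders, whichever satisfying
assignment is used. We overcome this in two steps. In the first step, we
reverse some arcs of a linear order and require the reversed arcs to lie in
one partial order. The remaining arcs are then divided between two partial
orders by a second linear order, so that the arcs between gadgets need no
separate treatment. In the second step, we remove the requirement and pass
from three orders to $k$. To do so, we embed the instance in a grid whose
arcs are determined by a voting rule with exactly $k$ minimal winning
coalitions. In any decomposition of a large such grid into $k$ orders, some
subgrid must use one order for each coalition, and this dictates which orders
can be used on the instance.

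\section{Related literature}

Sands et al. (1982) ask whether every tournament whose arcs are colored with
$k$ colors has a set of vertices, of size bounded in terms of $k$, that can
be reached from every other vertex by a monochromatic path. P\'{a}lv\"{o}lgyi
and Gy\'{a}rf\'{a}s (2014) study the case where each color class is
transitive and call such a coloring $k$-transitive. Their colorings are
exactly the partitions considered here. Bousquet et al. (2019) answer the
question of Sands et al. (1982) in the affirmative. These studies derive
consequences from a given decomposition, whereas we consider whether a
decomposition exists.

The closest results on recognition concern representations by \textit{linear}
orders. Yannakakis (1982) shows that, for every fixed $k\geq 3$, it is
NP-complete to decide whether a partial order is the intersection of $k$
linear orders. Bachmeier et al. (2019) study majority relations of $k$ linear
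orders and leave their recognition open for every $k\geq 3$. Recently, Brandt
and Frank (2026) prove that this problem is NP-complete for every fixed
$k\geq 3$, and in particular for tournaments and three voters. Their theorem
concerns a different class from ours. Every majority relation of three voters
is a union of three partial orders, but no fixed number of voters generates
all unions of three partial orders (Example 2). We do not use their result.

Our proofs rely on several known ideas. Encoding not-all-equal constraints by
the relative positions of elements in a linear order goes back to Opatrny
(1979). The condition on positions that we use is a variant of the
empty-rectangle condition in graph drawing; see Liotta et al. (1998).
Extracting a canonical subgrid by the product Ramsey theorem is a standard
device in the theory of orders; see, for example, Fishburn and Graham (1993).
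The voting rule that we put on the grid is the apex game of cooperative game
theory. Finally, our result on approximation starts from a theorem of Wrochna
and \v{Z}ivn\'{y} (2020). Like their proof, it uses the method of coloring
vertices by sets of colors, which is due to Harner and Entringer (1972) and
Poljak and R\"{o}dl (1981).

\section{Model}

All sets are finite. A binary relation $B$ on a set $V$ is

\begin{description}
\item \textbf{asymmetric} if it never contains both $(u,v)$ and $(v,u)$,

\item \textbf{total} if it contains $(u,v)$ or $(v,u)$ whenever $u\neq v$,

\item \textbf{transitive} if it contains $(u,w)$ whenever it contains $(u,v)$
and $(v,w)$.
\end{description}

A \textbf{partial order} is an asymmetric and transitive relation, and a
\textbf{linear order} is a total partial order. A \textbf{tournament} is an
asymmetric and total relation. For a tournament $T$, we call $(u,v)\in T$ an
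\textbf{arc} and write $u\rightarrow v$.

A \textbf{$k$-cover} of $T$ is a list $(P_{0},\ldots ,P_{k-1})$ of possibly
empty partial orders whose union is $T$. It is a \textbf{$k$-partition} if
its members are pairwise disjoint. Let $\tau (T)$ and $\tau ^{\ast }(T)$ be
the least $k$ for which $T$ has a $k$-cover and a $k$-partition,
respectively. Then, $\tau (T)\leq \tau ^{\ast }(T)$.

The following observation is immediate from the definitions, and we use it
throughout.

\begin{remark}
\label{rem:path}If $(u,v)$ and $(v,w)$ lie in the same member of a cover,
then $u\rightarrow w$. In particular, no member of a cover contains two arcs
of a cycle $u\rightarrow v\rightarrow w\rightarrow u$.
\end{remark}

A tournament without such a cycle is a linear order. Thus, we have the
following result for small $k$.

\begin{remark}
\label{rem:two}A tournament has a $2$-cover if and only if it is a linear
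order, in which case it has a $1$-partition.
\end{remark}

We give two examples for $k=3$.

\subsubsection*{Example 1}

Let $T$ be the majority relation of three linear orders $L_{0}$, $L_{1}$ and
$L_{2}$. Every arc is supported by two of them. Hence
$(L_{1}\cap L_{2},L_{0}\cap L_{1},L_{0}\cap L_{2})$ is a $3$-cover of $T$.

\subsubsection*{Example 2}

Divide $n$ vertices into two sets $A$ and $B$ whose sizes differ by at most
one. Order each set linearly, and orient the pairs between them in any way.
The arcs inside the two sets, the arcs from $A$ to $B$, and the arcs from $B$
to $A$ form a $3$-partition. This yields $2^{\lfloor n^{2}/4\rfloor }$
tournaments, while $r$ voters generate at most $(n!)^{r}$ majority relations.
Therefore, for fixed $r$ and large $n$, almost none of these tournaments is
the majority relation of $r$ voters.

\section{Admissible orders}

In this section, we consider the case of three orders under a restriction on
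the use of one of them.

An \textbf{ordered graph} $H=(V,<,E)$ is a graph $(V,E)$ together with a
linear order $<$ on $V$. If $u<v$, then we say that $u$ is \textbf{earlier}
and $v$ is \textbf{later}. The tournament $T(H)$ is defined as follows. For
$u<v$, it contains the \textbf{forward arc} $u\rightarrow v$ if $uv\notin E$,
and the \textbf{back arc} $v\rightarrow u$ if $uv\in E$. We say that $H$ is
\textbf{closed} if the back arcs form a transitive relation.

A triple $(u,z,v)$ is a \textbf{span} if
\begin{equation*}
u<z<v,\qquad uv\in E,\qquad uz\notin E,\qquad zv\notin E.
\end{equation*}
A span gives a cycle $u\rightarrow z\rightarrow v\rightarrow u$ in $T(H)$. A
linear order $L$ on $V$ is \textbf{admissible} if, for every span $(u,z,v)$,
the vertex $z$ does not lie between $u$ and $v$ in $L$. Finally, a $3$-cover
$(P_{0},P_{1},P_{2})$ of $T(H)$ is \textbf{restricted} if $P_{0}$ contains
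all back arcs.

The next result explains the role of admissible orders.

\begin{lemma}
\label{lem:adm}Let $H$ be closed and $L$ be admissible. Let $P_{0}$ be the
set of back arcs, $P_{1}$ the set of forward arcs that belong to $L$, and
$P_{2}$ the set of the other forward arcs. Then, $(P_{0},P_{1},P_{2})$ is a
$3$-partition of $T(H)$.
\end{lemma}

\textbf{Proof.} Since $H$ is closed, $P_{0}$ is transitive. Let $(u,z)$ and
$(z,v)$ belong to $P_{i}$, where $i\in \{1,2\}$. Then, $u<z<v$, and $z$ lies
between $u$ and $v$ in $L$. Since $L$ is admissible, $(u,z,v)$ is not a span,
and thus $uv\notin E$. Hence $(u,v)$ is a forward arc. It belongs to $L$ if
$i=1$ and does not if $i=2$. Therefore, $(u,v)\in P_{i}$.
\textbf{Q.E.D.}\newline

An instance $\varphi $ of \textbf{not-all-equal 3-satisfiability} is a list
of clauses, each consisting of three literals. We say that $\varphi $ is
\textbf{solvable} if some truth assignment gives every clause both a true and
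a false literal. The following result is due to Schaefer (1978).

\begin{remark}
\label{rem:nae}Deciding whether $\varphi $ is solvable is NP-complete.
\end{remark}

We construct an ordered graph $H_{\varphi }$. We write $\bar{\ell}$ for the
negation of a literal $\ell $. The vertices form three parts, which appear in
$<$ in the following order.

\begin{description}
\item[Part 1] For each clause $(\ell _{1},\ell _{2},\ell _{3})$, there are
three consecutive vertices $c_{1}<c_{2}<c_{3}$. We call
\begin{equation*}
(c_{1},c_{2},\ell _{1}),\qquad (c_{2},c_{3},\ell _{2}),\qquad
(c_{1},c_{3},\bar{\ell}_{3})
\end{equation*}
the three \textbf{tests} of the clause.

\item[Part 2] For each test $(e,f,\ell )$, there are four new consecutive
vertices $g<h<e^{\prime }<f^{\prime }$.

\item[Part 3] For each variable $x$, there are three consecutive vertices
$x^{1}<x^{2}<x^{3}$. We let $Z(x)=\{x^{1},x^{3}\}$ and
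$Z(\bar{x})=\{x^{2}\}$.
\end{description}

The edges are as follows. For each variable $x$, there is the edge
$x^{1}x^{3}$. For each test $(e,f,\ell )$, there are the four edges
\begin{equation*}
ee^{\prime },\qquad ff^{\prime },\qquad ge^{\prime },\qquad hf^{\prime },
\end{equation*}
and, in addition, $g$ is joined to every vertex of $Z(\ell )$ and $h$ is
joined to every vertex of $Z(\bar{\ell})$.

Only the vertices $x^{1}$ can have both an earlier and a later neighbor. The
only later neighbor of $x^{1}$ is $x^{3}$, and every earlier neighbor of
$x^{1}$ is also joined to $x^{3}$. Therefore, $H_{\varphi }$ is closed.

\begin{proposition}
\label{prop:nae}(i) If $\varphi $ is solvable, then $H_{\varphi }$ has an
admissible order. (ii) If $T(H_{\varphi })$ has a restricted cover, then
$\varphi $ is solvable.
\end{proposition}

We prove this result in Appendix A.1. Roughly speaking, a test $(e,f,\ell )$
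ensures that $e$ precedes $f$ in an admissible order exactly when $\ell $ is
true. The three tests of a clause then demand a cycle on $c_{1},c_{2},c_{3}$
exactly when its three literals are equal.

\section{NP-completeness}

In this section, we fix $k\geq 3$ and construct a tournament in which the
restriction of Section 4 is enforced automatically. Let $m=k-1$ and
$D=\{0,1,\ldots ,m\}$, and define
\begin{equation*}
K_{0}=\{1,\ldots ,m\},\qquad K_{i}=\{0,i\}\quad \text{for }i=1,\ldots ,m.
\end{equation*}
A subset of $D$ is \textbf{winning} if it contains some $K_{i}$, and
\textbf{losing} otherwise. For every $S\subseteq D$, exactly one of $S$ and
$D\setminus S$ is winning. Moreover, since $m\geq 2$, every singleton is
losing. In particular,
\begin{equation}
K_{i}\cap K_{j}\text{ is losing whenever }i\neq j.  \label{eq:losing}
\end{equation}

Given linear orders $\succ _{0},\ldots ,\succ _{m}$ on a set, let
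\begin{equation*}
S(u,v)=\{l\in D\mid u\succ _{l}v\}.
\end{equation*}
The \textbf{apex rule} puts $u\rightarrow v$ if $S(u,v)$ is winning, and thus
it defines a tournament. The arcs of this tournament are partitioned into
\begin{eqnarray*}
Q_{0} &=&\{(u,v)\mid S(u,v)=K_{0}\}, \\
Q_{i} &=&\{(u,v)\mid S(u,v)\cap \{0,1,\ldots ,i\}=K_{i}\}\quad \text{for }
i=1,\ldots ,m.
\end{eqnarray*}
Each of these sets is an intersection of some of the linear orders and their
reverses. Hence $(Q_{0},\ldots ,Q_{m})$ is a $k$-partition.

A \textbf{box} is a set $\prod_{l\in D}A_{l}$, where each $A_{l}$ consists of
two integers. A \textbf{subgrid} is a set $X=\prod_{l\in D}X_{l}$, where each
$X_{l}$ consists of six integers. We use the following case of the product
Ramsey theorem (Graham et al. (1990, Section 5.1)).

\begin{remark}
\label{rem:ramsey}There is an integer $N$, depending only on $k$, with the
following property. Whenever the boxes contained in
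$\Gamma =\{1,\ldots ,N\}^{D}$ are colored with $k^{k}$ colors, there is a
subgrid $X\subseteq \Gamma $ all of whose boxes have the same color.
\end{remark}

Fix such an $N$. For a subgrid $X$, we call the elements of $X_{l}$, in
increasing order, \textbf{levels} $1,\ldots ,6$.

Now, let $H=(V,<,E)$ be a closed ordered graph. We define a tournament
$T_{k}(H)$.

\begin{description}
\item[Vertices] The vertices are the points of $\Gamma $ and, for each
subgrid $X\subseteq \Gamma $, a copy $V_{X}$ of $V$ and a set of
\textbf{separators}. There is one separator $s(v,i,l)$ for each $v\in V_{X}$
and each pair $(i,l)$ in
\begin{equation*}
I=\{(i,0)\mid 1\leq i\leq m\}\cup \{(i,i)\mid 3\leq i\leq m\}.
\end{equation*}
Note that $l\in K_{i}$ and $l\notin \{1,2\}$ for every $(i,l)\in I$.

\item[Orders on the grid] For each $l\in D$, the order $\succ _{l}$ ranks the
points of $\Gamma $ by their $l$-th coordinate, with larger coordinates
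ranked higher and ties broken in a fixed way. A vertex lies in \textbf{gap
$p$} of $X$ in $\succ _{l}$ if it is below all grid points whose $l$-th
coordinate exceeds level $p$ of $X$ and above all other grid points.

\item[Orders on the copies] In every order, $V_{X}$ lies in gap $2$ of $X$.
Within $V_{X}$, the order $\succ _{0}$ ranks earlier vertices higher, and
each $\succ _{l}$ with $l\geq 3$ ranks later vertices higher. In $\succ _{1}$
and $\succ _{2}$, the set $V_{X}$ is an interval whose internal order is
arbitrary.

\item[Orders on the separators] Let $s=s(v,i,l)$ with $v\in V_{X}$. In the
two orders indexed by $K_{i}$, the vertex $s$ lies in gap $2$ of $X$. In
$\succ _{l}$, it is below $v$ and above all vertices of $V_{X}$ that are
below $v$. In the other of these two orders, it is below all of $V_{X}$. In
every order not indexed by $K_{i}$, it lies in gap $3$ of $X$.

\item[Arcs] Each $V_{X}$ carries a copy of $T(H)$. Every pair that is not
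contained in a single $V_{X}$ is oriented by the apex rule.
\end{description}

When vertices belonging to different subgrids fall into the same gap, we list
them one subgrid after another, and we fix any comparison that is still open
without splitting any $V_{X}$ in $\succ _{1}$ or $\succ _{2}$. This is
possible because no separator has to lie inside $V_{X}$ in those two orders.
Since each $V_{X}$ is an interval of $\succ _{1}$ and of $\succ _{2}$, the
tournament $T_{k}(H)$ does not depend on how these two orders rank $V_{X}$
internally. Moreover, since $k$ is fixed, $T_{k}(H)$ has $O(|V|)$ vertices
and can be constructed in polynomial time.

\begin{proposition}
\label{prop:grid}Let $H$ be a closed ordered graph. (i) If $H$ has an
admissible order, then $T_{k}(H)$ has a $k$-partition. (ii) If $T_{k}(H)$ has
a $k$-cover, then $T(H)$ has a restricted cover.
\end{proposition}

The two parts are proved in Appendices A.2 and A.3. We now obtain our main
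result.

\begin{theorem}
\label{thm:main}Fix any $k\geq 3$. It is NP-hard to distinguish tournaments
$T$ with $\tau ^{\ast }(T)\leq k$ from those with $\tau (T)>k$. Consequently,
deciding whether a tournament has a $k$-partition and deciding whether it has
a $k$-cover are both NP-complete.
\end{theorem}

\textbf{Proof.} Given $\varphi $, let $T=T_{k}(H_{\varphi })$. If $\varphi $
is solvable, then $\tau ^{\ast }(T)\leq k$ by the first parts of Propositions
\ref{prop:nae} and \ref{prop:grid}. If $\tau (T)\leq k$, then $\varphi $ is
solvable by their second parts. Thus, the hardness follows from Remark
\ref{rem:nae}. Both problems are in NP, because a cover or a partition can be
verified in polynomial time. \textbf{Q.E.D.}\newline

Together with Remark \ref{rem:two}, Theorem \ref{thm:main} determines the
complexity of both problems for every fixed $k$.

\section{Approximation}

In this section, we allow more orders than are necessary. Let $\chi $ denote
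the chromatic number, and let $b(j)=\binom{j}{\lfloor j/2\rfloor }$. We first
relate the number of partial orders to graph coloring.

\begin{lemma}
\label{lem:chi}Let $H$ be an ordered graph. (i) If $\chi (H)\leq b(j)$, then
$\tau ^{\ast }(T(H))\leq j+1$. (ii) If $H$ is triangle-free, then
$\chi (H)\leq 2^{\tau (T(H))}$.
\end{lemma}

\textbf{Proof.} First, we show (i). Color $H$ properly, giving each vertex
$v$ a set $A(v)\subseteq \{1,\ldots ,j\}$ of size $\lfloor j/2\rfloor $. Let
$P_{0}$ consist of the arcs $u\rightarrow v$ with $A(u)=A(v)$. These arcs are
forward, so $P_{0}$ is the restriction of $<$ to the color classes and is
transitive. Put every other arc $u\rightarrow v$ into $P_{i}$, where $i$ is
the least element of $A(u)\setminus A(v)$. For $i\geq 1$, no vertex is both
the head of an arc of $P_{i}$ and the tail of one. Hence $P_{i}$ is
transitive.

Second, we show (ii). Fix a cover with $\tau (T(H))$ members. For each vertex
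$v$, let $C(v)$ be the set of indices $i$ such that $P_{i}$ contains a back
arc entering $v$. Consider a back arc $v\rightarrow u$, and let $P_{i}$
contain it. Then, $i\in C(u)$. If $i\in C(v)$, then $P_{i}$ contains a back
arc $w\rightarrow v$, and thus $w\rightarrow u$. Since $u<v<w$, this is also
a back arc, and $u,v,w$ form a triangle of $H$, a contradiction. Therefore,
$C(u)\neq C(v)$, and $C$ is a proper coloring. \textbf{Q.E.D.}\newline

Every tournament is $T(H)$ for some $H$. Thus, by (i), every tournament on
$n$ vertices satisfies $\tau ^{\ast }(T)\leq (1+o(1))\log _{2}n$.

To apply (ii), we need triangle-free graphs. Let $G$ be a graph whose
vertices are integers. Its \textbf{shift graph} $G^{\prime }$ has a vertex
$(u,v)$ for each edge $uv$ of $G$ with $u<v$, and it joins $(u,v)$ to
$(v,w)$. The following facts are known (Harner and Entringer (1972), Poljak
and R\"{o}dl (1981)). We include the short proof.

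\begin{remark}
\label{rem:shift}The graph $G^{\prime }$ is triangle-free, and
$\chi (G)\leq 2^{\chi (G^{\prime })}$. If $\chi (G)\leq b(r)$, then
$\chi (G^{\prime })\leq r$.
\end{remark}

\textbf{Proof.} The neighbors of $(u,v)$ have the form $(t,u)$ or $(v,w)$,
and no two of them are adjacent, since $t<u<v<w$. Given a proper coloring of
$G^{\prime }$, color $v$ by the set of colors of the vertices $(u,v)$. For an
edge $uv$ with $u<v$, the color of $(u,v)$ belongs to the set of $v$ but not
to that of $u$. Conversely, given a proper coloring $A$ of $G$ by subsets of
$\{1,\ldots ,r\}$ of equal size, color $(u,v)$ by an element of
$A(u)\setminus A(v)$. \textbf{Q.E.D.}\newline

The next result is due to Wrochna and \v{Z}ivn\'{y} (2020).

\begin{remark}
\label{rem:wz}For every fixed $M\geq 4$, it is NP-hard to distinguish graphs
$G$ with $\chi (G)\leq M$ from those with $\chi (G)\geq b(M)$.
\end{remark}

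\begin{theorem}
\label{thm:gap}Fix any $k\geq 7$. It is NP-hard to distinguish tournaments
$T$ with $\tau ^{\ast }(T)\leq k$ from those with $\tau (T)\geq b(k-1)-k$.
\end{theorem}

The proof is in Appendix A.4. Since $b(k-1)$ grows exponentially in $k$, we
have the following result.

\begin{corollary}
Unless $\mathrm{P}=\mathrm{NP}$, neither $\tau $ nor $\tau ^{\ast }$ can be
approximated within any constant factor in polynomial time.
\end{corollary}

\section{Other applications}

We note three further consequences.

\begin{description}
\item[Auditing priorities] Suppose that an authority announces, for every
pair of applicants, which one has priority. It asserts that these decisions
come from at most three transitive criteria that never contradict each other.
By Theorem \ref{thm:main}, deciding whether the assertion can be true is
NP-complete. By Theorem \ref{thm:gap}, even a rough estimate of the number of
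criteria needed is hard to obtain.

\item[Running time] The number of vertices of $T_{k}(H_{\varphi })$ is linear
in the size of $\varphi $, and the standard reduction from 3-satisfiability
to its not-all-equal version is also linear. Therefore, by the sparsification
lemma of Impagliazzo et al. (2001), the exponential time hypothesis rules out
a running time of $2^{o(n)}$ on $n$-vertex tournaments for every fixed
$k\geq 3$.

\item[Four orders versus many] If $\chi (G)\leq 3$, then
$\chi (G^{\prime })\leq 3=b(3)$, and Lemma \ref{lem:chi} gives
$\tau ^{\ast }(T(G^{\prime }))\leq 4$. Moreover,
$\tau (T(G^{\prime }))\geq \log _{2}\log _{2}\chi (G)$ whenever $G$ has an
edge. Thus, if it is NP-hard to distinguish $\chi (G)\leq 3$ from
$\chi (G)>c$ for every constant $c$, then it is NP-hard to distinguish
$\tau ^{\ast }(T)\leq 4$ from $\tau (T)>c$ for every constant $c$.
\end{description}

Finally, our methods do not show whether a tournament that has a
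$3$-partition can be covered by a bounded number of partial orders in
polynomial time. For such tournaments, Theorem \ref{thm:main} only rules out
finding a $3$-cover. We leave this question open.

\section*{References}

\begin{description}
\item Bachmeier, G., Brandt, F., Geist, C., Harrenstein, P., Kardel, K.,
Peters, D., Seedig, H.G. 2019. $k$-Majority digraphs and the hardness of
voting with a constant number of voters. Journal of Computer and System
Sciences 105, 130--157.

\item Bousquet, N., Lochet, W., Thomass\'{e}, S. 2019. A proof of the
Erd\H{o}s--Sands--Sauer--Woodrow conjecture. Journal of Combinatorial Theory,
Series B 137, 316--319.

\item Brandt, F., Frank, F. 2026. Recognizing $k$-inducible digraphs is
NP-complete. Mimeo, available at arXiv:2611.27965.

\item Fishburn, P.C., Graham, R.L. 1993. Lexicographic Ramsey numbers.
Journal of Combinatorial Theory, Series A 62, 280--298.

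\item Graham, R.L., Rothschild, B.L., Spencer, J.H. 1990. Ramsey Theory,
second edition. Wiley.

\item Harner, C.C., Entringer, R.C. 1972. Arc colorings of digraphs. Journal
of Combinatorial Theory, Series B 13, 219--225.

\item Impagliazzo, R., Paturi, R., Zane, F. 2001. Which problems have
strongly exponential complexity? Journal of Computer and System Sciences 63,
512--530.

\item Liotta, G., Lubiw, A., Meijer, H., Whitesides, S.H. 1998. The rectangle
of influence drawability problem. Computational Geometry 10, 1--22.

\item Opatrny, J. 1979. Total ordering problem. SIAM Journal on Computing 8,
111--114.

\item P\'{a}lv\"{o}lgyi, D., Gy\'{a}rf\'{a}s, A. 2014. Domination in
transitive colorings of tournaments. Journal of Combinatorial Theory, Series
B 107, 1--11.

\item Poljak, S., R\"{o}dl, V. 1981. On the arc-chromatic number of a
digraph. Journal of Combinatorial Theory, Series B 31, 190--198.

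\item Sands, B., Sauer, N., Woodrow, R. 1982. On monochromatic paths in
edge-coloured digraphs. Journal of Combinatorial Theory, Series B 33,
271--275.

\item Schaefer, T.J. 1978. The complexity of satisfiability problems. In
Proceedings of the 10th ACM Symposium on Theory of Computing, 216--226.

\item Wrochna, M., \v{Z}ivn\'{y}, S. 2020. Improved hardness for
$H$-colourings of $G$-colourable graphs. In Proceedings of the 31st ACM-SIAM
Symposium on Discrete Algorithms, 1426--1435.

\item Yannakakis, M. 1982. The complexity of the partial order dimension
problem. SIAM Journal on Algebraic and Discrete Methods 3, 351--358.
\end{description}

\newpage

\section*{Appendices}

\subsection*{A.1. Proof of Proposition \ref{prop:nae}}

First, we show (i). Fix an assignment that solves $\varphi $. We partition
the vertices of $H_{\varphi }$ into \textbf{columns}. The column of a vertex
$c$ of Part 1 consists of $c$ and its neighbors. The column of a literal
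$\ell $ consists of $Z(\ell )$ and all neighbors of $Z(\ell )$. Thus, for a
test $(e,f,\ell )$, the vertices $e^{\prime }$, $f^{\prime }$, $g$ and $h$
lie in the columns of $e$, $f$, $\ell $ and $\bar{\ell}$, respectively.

Let $L$ be a linear order in which every column is an interval and the
columns appear as follows. The columns of the true literals come first, those
of the vertices of Part 1 come next, and those of the false literals come
last. For each clause, we arrange the columns of $c_{1},c_{2},c_{3}$ so that,
for each of its tests $(e,f,\ell )$, the column of $e$ precedes that of $f$
if and only if $\ell $ is true. These three requirements form a cycle only if
$\ell _{1}$ and $\ell _{2}$ have the same value and $\bar{\ell}_{3}$ has the
opposite value. In that case, all three literals would be equal. Hence such
an arrangement exists.

We show that $L$ is admissible. Let $(u,z,v)$ be a span. Suppose that $u$ and
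$v$ lie in the same column. Every edge inside a column has an end in Part 1
or Part 3, and that end is adjacent to all other vertices of the column.
Since $z$ is adjacent to neither $u$ nor $v$, it lies in another column.
Thus, it is not between $u$ and $v$ in $L$.

Otherwise, $uv$ is the edge $ge^{\prime }$ or the edge $hf^{\prime }$ of some
test $(e,f,\ell )$. Since $g,h,e^{\prime },f^{\prime }$ are consecutive in
$<$, the span is $(g,h,e^{\prime })$ or $(h,e^{\prime },f^{\prime })$. In
$L$, these four vertices appear in the order $g,e^{\prime },f^{\prime },h$ if
$\ell $ is true, and in the reverse order if $\ell $ is false. In both cases,
$h$ is not between $g$ and $e^{\prime }$, and $e^{\prime }$ is not between
$h$ and $f^{\prime }$. Therefore, $L$ is admissible.

Second, we show (ii). Let $(P_{0},P_{1},P_{2})$ be a restricted cover, and
consider a span $(u,z,v)$. Since $(v,u)\in P_{0}$, Remark \ref{rem:path}
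implies that neither $(u,z)$ nor $(z,v)$ lies in $P_{0}$, and that no member
contains both. Hence one of these two arcs lies only in $P_{1}$, and the
other lies only in $P_{2}$.

For every forward arc $(p,q)$ that occurs in a span, let $\lambda (p,q)=1$ if
it lies in $P_{1}$ and $\lambda (p,q)=-1$ if it lies in $P_{2}$. Moreover,
let $\lambda (q,p)=-\lambda (p,q)$. Then, we have
\begin{equation}
\lambda (u,z)=\lambda (v,z)\quad \text{for every span }(u,z,v).
\label{eq:span}
\end{equation}
For each variable $x$, the triple $(x^{1},x^{2},x^{3})$ is a span. Let
$\nu (x)=\lambda (x^{1},x^{2})$ and $\nu (\bar{x})=\lambda (x^{2},x^{3})$. By
(\ref{eq:span}), $\nu (\bar{x})=-\nu (x)$. Thus, $\nu $ is a truth
assignment, where $1$ stands for true.

\begin{claim}
\label{cl:test}For every test $(e,f,\ell )$, we have
$\lambda (e,f)=\nu (\ell )$.
\end{claim}

\textbf{Proof.} Let $(p,q)=(x^{1},x^{2})$ if $\ell =x$, and let
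$(p,q)=(x^{2},x^{3})$ if $\ell =\bar{x}$. In both cases, $p\in Z(\ell )$,
$q\in Z(\bar{\ell})$ and $\lambda (p,q)=\nu (\ell )$. By the definition of
the edges, the six triples
\begin{equation*}
(e,f,e^{\prime }),\quad (f,e^{\prime },f^{\prime }),\quad
(h,e^{\prime },f^{\prime }),\quad (g,h,e^{\prime }),\quad (g,h,p),\quad
(h,p,q)
\end{equation*}
are spans. Applying (\ref{eq:span}) to them in turn, and using the
antisymmetry of $\lambda $, we obtain
\begin{equation*}
\lambda (e,f)=\lambda (e^{\prime },f)=\lambda (e^{\prime },f^{\prime
})=\lambda (e^{\prime },h)=\lambda (g,h)=\lambda (p,h)=\lambda (p,q).
\end{equation*}
\textbf{Q.E.D.}\newline

Now, consider a clause $(\ell _{1},\ell _{2},\ell _{3})$ with
$\nu (\ell _{1})=\nu (\ell _{2})$. By Claim \ref{cl:test}, the arcs
$(c_{1},c_{2})$ and $(c_{2},c_{3})$ lie in the same $P_{i}$, where
$i\in \{1,2\}$. By transitivity, $(c_{1},c_{3})\in P_{i}$. Using Claim
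\ref{cl:test} again, we have $\nu (\bar{\ell}_{3})=\nu (\ell _{1})$; that is,
$\nu (\ell _{3})\neq \nu (\ell _{1})$. Therefore, $\nu $ solves $\varphi $.
\textbf{Q.E.D.}

\subsection*{A.2. Proof of Proposition \ref{prop:grid} (i)}

Let $L$ be an admissible order of $H$. On every copy $V_{X}$, let $\succ _{1}$
be $L$ and let $\succ _{2}$ be the reverse of $L$. As noted in Section 5,
this choice does not affect $T_{k}(H)$.

Apply the apex rule to \textit{all} pairs, and let $(Q_{0},\ldots ,Q_{m})$ be
the $k$-partition of the resulting tournament defined in Section 5. If $u<v$
lie in the same copy, then $S(u,v)$ contains $0$ and exactly one of $1$ and
$2$. Hence $(u,v)\in Q_{1}\cup Q_{2}$. Therefore, $T_{k}(H)$ is obtained from
this tournament by reversing the pairs that are edges of $H$ in some copy.
Let $F$ be the set of these pairs $(u,v)$ with $u<v$, and let $R$ be the set
of their reverses; that is, $R$ consists of the back arcs of all copies. We
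let
\begin{equation*}
P_{0}=Q_{0}\cup R,\qquad P_{1}=Q_{1}\setminus F,\qquad
P_{2}=Q_{2}\setminus F,
\end{equation*}
and $P_{i}=Q_{i}$ for $i\geq 3$. These sets partition $T_{k}(H)$. It remains
to show that $P_{0}$, $P_{1}$ and $P_{2}$ are transitive.

First, let $(u,z),(z,v)\in P_{i}$, where $i\in \{1,2\}$. Then,
$(u,v)\in Q_{i}$, and $z$ lies between $u$ and $v$ in both $\succ _{0}$ and
$\succ _{1}$. Suppose that $(u,v)\in F$, with $u,v\in V_{X}$. Since $V_{X}$
is an interval of $\succ _{1}$, we have $z\in V_{X}$. Then, $u<z<v$, and
neither $uz$ nor $zv$ is an edge. Thus, $(u,z,v)$ is a span in which $z$ lies
between $u$ and $v$ in $L$, a contradiction. Hence $(u,v)\in P_{i}$.

Second, we consider $P_{0}$. The set $Q_{0}$ is transitive, and so is $R$,
because $H$ is closed. Let $(v,u)\in R$ with $u,v\in V_{X}$. Since $u<v$,
\begin{equation}
u\succ _{0}v\qquad \text{and}\qquad v\succ _{l}u\text{ for all }l\geq 3.
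\label{eq:back}
\end{equation}
Suppose that $(z,v)\in Q_{0}$; that is, $z$ is below $v$ in $\succ _{0}$ and
above $v$ in all other orders. No pair inside a copy belongs to $Q_{0}$, so
$z\notin V_{X}$. Since $V_{X}$ is an interval of $\succ _{1}$ and of
$\succ _{2}$, the vertex $z$ is above $u$ in these two orders. By
(\ref{eq:back}), $z$ is below $u$ in $\succ _{0}$ and above $u$ in
$\succ _{l}$ for all $l\geq 3$. Hence $(z,u)\in Q_{0}$. In the same way,
$(u,z)\in Q_{0}$ implies $(v,z)\in Q_{0}$. Therefore, $P_{0}$ is transitive.
\textbf{Q.E.D.}

\subsection*{A.3. Proof of Proposition \ref{prop:grid} (ii)}

Let $(P_{0},\ldots ,P_{m})$ be a $k$-cover of $T_{k}(H)$. We first show three
Claims. In each of them, we compose two arcs of one member and obtain a pair
whose set $S$ is losing, which contradicts Remark \ref{rem:path}.

\begin{claim}
\label{cl:grid}After renumbering the members of the cover, there is a subgrid
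$X$ with the following property. If $p,q\in X$ differ in every coordinate and
$S(p,q)=K_{i}$, then $(p,q)\in P_{i}$.
\end{claim}

\textbf{Proof.} For each $i\in D$, every box has exactly one ordered pair
$(p,q)$ of opposite corners with $S(p,q)=K_{i}$. This pair is an arc. Let
$\gamma _{i}$ be the least index of a member containing it, and color the box
by $(\gamma _{0},\ldots ,\gamma _{m})$. By Remark \ref{rem:ramsey}, there is
a subgrid $X$ all of whose boxes have the same color
$(\gamma _{0},\ldots ,\gamma _{m})$. Any two points of $X$ that differ in
every coordinate are opposite corners of a box in $X$. Thus, it suffices to
show that the $\gamma _{i}$ are distinct.

Suppose that $\gamma _{i}=\gamma _{j}$ for some $i\neq j$. Define
$p,q,r\in X$ by the following levels.
\begin{equation*}
\begin{array}{c|cccc}
\text{coordinates} & K_{i}\cap K_{j} & K_{i}\setminus K_{j} &
K_{j}\setminus K_{i} & D\setminus (K_{i}\cup K_{j}) \\ \hline
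p & 3 & 2 & 1 & 1 \\
q & 2 & 1 & 3 & 2 \\
r & 1 & 3 & 2 & 3
\end{array}
\end{equation*}
Then, $S(p,q)=K_{i}$ and $S(q,r)=K_{j}$, so both arcs lie in
$P_{\gamma _{i}}$. However, $S(p,r)=K_{i}\cap K_{j}$ is losing by
(\ref{eq:losing}), a contradiction. \textbf{Q.E.D.}\newline

Hereafter, we fix this subgrid $X$ and this numbering. Fix also a separator
$s=s(v,i,l)$ with $v\in V_{X}$. For each $j\in D\setminus \{i\}$, let
$w_{j}\in X$ be the point that has level $2$ on $K_{i}\cap K_{j}$, level $3$
on $K_{j}\setminus K_{i}$, and level $5$ outside $K_{j}$.

\begin{claim}
\label{cl:sep}For every $j\neq i$, we have $(s,w_{j})\in P_{j}$.
\end{claim}

\textbf{Proof.} The vertex $s$ lies in gap $2$ in the orders indexed by
$K_{i}$, and in gap $3$ in the others. Hence $S(s,w_{j})=K_{j}$, and
$(s,w_{j})$ is an arc. Let $P_{t}$ contain it, and suppose that $t\neq j$.
Let $w^{\prime }\in X$ have level $1$ on $K_{j}\cap K_{t}$, level $4$ on
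$K_{t}\setminus K_{j}$, and level $6$ outside $K_{t}$. Then, $w_{j}$ and
$w^{\prime }$ differ in every coordinate, and $S(w_{j},w^{\prime })=K_{t}$.
By Claim \ref{cl:grid}, $(w_{j},w^{\prime })\in P_{t}$. However, in every
order, $s$ is above level $1$ and below level $4$. Thus,
$S(s,w^{\prime })=K_{j}\cap K_{t}$ is losing, a contradiction.
\textbf{Q.E.D.}

\begin{claim}
\label{cl:vs}We have $(v,s)\in P_{i}$.
\end{claim}

\textbf{Proof.} By construction, $S(v,s)=K_{i}$, and thus $(v,s)$ is an arc.
Suppose that it lies in $P_{j}$ for some $j\neq i$. By Claim \ref{cl:sep},
$(s,w_{j})\in P_{j}$. However, $v$ lies in gap $2$ in every order. Thus,
$S(v,w_{j})=K_{i}\cap K_{j}$ is losing, a contradiction.
\textbf{Q.E.D.}\newline

Now, we show (ii). Let $u\rightarrow v$ be an arc inside $V_{X}$, and let
$(i,l)\in I$ satisfy $v\succ _{l}u$. The separator $s=s(v,i,l)$ is above $u$
in $\succ _{l}$ and in all orders not indexed by $K_{i}$. Hence $S(u,s)$ is
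the singleton $K_{i}\setminus \{l\}$, which is losing. By Claim \ref{cl:vs}
and Remark \ref{rem:path}, we obtain $(u,v)\notin P_{i}$.

If $u\rightarrow v$ is a back arc, then $v\succ _{0}u$. Taking the pairs
$(i,0)$, we see that the arc lies in none of $P_{1},\ldots ,P_{m}$, and thus
it lies in $P_{0}$. If $u\rightarrow v$ is a forward arc, then
$v\succ _{i}u$ for all $i\geq 3$. Taking the pairs $(i,i)$, we see that the
arc lies in none of $P_{3},\ldots ,P_{m}$. Therefore, the restrictions of
$P_{0}$, $P_{1}$ and $P_{2}$ to $V_{X}$ form a restricted cover of $T(H)$.
\textbf{Q.E.D.}

\subsection*{A.4. Proof of Theorem \ref{thm:gap}}

Let $r=b(k-1)$ and $M=b(r)$. Since $k\geq 7$, we have $M\geq r\geq 20$. Given
a graph $G$, order the vertices of its shift graph $G^{\prime }$ arbitrarily,
and let $T=T(G^{\prime })$.

First, suppose that $\chi (G)\leq M$. By Remark \ref{rem:shift},
$\chi (G^{\prime })\leq r=b(k-1)$. By Lemma \ref{lem:chi} (i),
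$\tau ^{\ast }(T)\leq k$.

Second, suppose that $\chi (G)\geq b(M)$. By Remark \ref{rem:shift} and Lemma
\ref{lem:chi} (ii),
\begin{equation*}
\tau (T)\geq \log _{2}\chi (G^{\prime })\geq \log _{2}\log _{2}b(M).
\end{equation*}
We use the bound $b(j)\geq 2^{j}/(j+1)$ twice. Since $M\geq 6$, it gives
$b(M)\geq 2^{M/2}$. It also gives $\log _{2}M\geq r-\log _{2}(r+1)$.
Moreover, $r+1\leq 2^{k-1}$. Hence
\begin{equation*}
\tau (T)\geq \log _{2}M-1\geq r-\log _{2}(r+1)-1\geq b(k-1)-k.
\end{equation*}
Therefore, the theorem follows from Remark \ref{rem:wz}. \textbf{Q.E.D.}

\end{document}
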